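\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\P{{\mathbf P}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Gr{{\rm Gr}}
\def\ph{\varphi}
\def\ms{\medskip}
\def\nin{\noindent}

\begin{document}
\title[Hodge types of degenerations of hypersurfaces]
{Hodge types of degenerations of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the limit Hodge numbers $h^{0,0},\dots,h^{0,n}$ of
degenerations of smooth $n$-dimensional projective hypersurfaces of a
given degree are subject to only one condition: their sum is the
geometric genus. For surfaces of any degree in $\P^3$ this solves the
geometric realization problem for limit Hodge diamonds, and we also
realize all the polarized relations among these diamonds by
two-parameter families. It follows that every Hodge type occurs among
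the stable limits of hypersurfaces of general type. The degenerations
are defined by explicit lexicographic subdivisions of the Newton simplex.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\bigskip\nin
Let $\{X_t\}$ be a family of smooth hypersurfaces of degree $d$ in
$\P^{n+1}$ over a punctured disc $S^*$, where $n\ge 2$ and $d\ge n+2$.
Let $H^n(X_{\infty})$ be its limit mixed Hodge structure [13], [15], and
$N$ the logarithm of the unipotent part of the monodromy. Put
$$h^{p,q}=\dim\Gr_F^p\Gr^W_{p+q}H^n(X_{\infty},\C),\qquad a_j=h^{0,j}.$$
We call $a=(a_0,\dots,a_n)$ the {\it Hodge type} of the degeneration.
It does not change under a ramified base change, and it satisfies
$$a\in\N^{n+1},\qquad a_0+\cdots+a_n=p_g:=\tbinom{d-1}{n+1},\leqno(0.1)$$
where $\N$ is the set of non-negative integers.

The numbers $h^{p,q}$ which are possible for abstract variations of
Hodge structure were classified by Kerr, Pearlstein and Robles [8], see
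also [12]. The geometric realization problem asks which of them come
from degenerations of the varieties in a given moduli space. For the
Hodge types of hypersurfaces the answer is as follows.

\ms\nin
{\bf Theorem~1.} {\it For any $n\ge 2$ and $d\ge n+2$, every vector $a$
satisfying $(0.1)$ is the Hodge type of an algebraic one-parameter
degeneration of smooth hypersurfaces of degree $d$ in $\P^{n+1}$.}

\ms
In dimension two the Hodge type determines the whole diamond
$(h^{p,q})$, and we get

\ms\nin
{\bf Corollary~1.} {\it Let $d\ge 4$. Every limit Hodge diamond of a
polarizable variation of Hodge structure having the Hodge numbers of
$H^2$ of a smooth surface of degree $d$ in $\P^3$ is realized by a
degeneration of such surfaces. There is a degeneration for which $N$ has
exactly $u$ Jordan blocks of size $3$ and $v$ of size $2$ if and only if
$v$ is even and $u+v/2\le\binom{d-1}{3}$.}

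\ms
Two diamonds are in a {\it polarized relation} [8] if they belong to a
face and to the interior of one nilpotent cone. For surfaces these
relations are all geometric, too.

\ms\nin
{\bf Theorem~2.} {\it Assume $n=2$, $d\ge 4$, and let $a,a'$ satisfy
$(0.1)$. The following two conditions are equivalent.

\nin
{\rm (i)} $a_0\le a'_0$ and $a_2\ge a'_2$.

\nin
{\rm (ii)} There is a family of smooth surfaces of degree $d$ in $\P^3$
over $S^*\times S^*$ which has Hodge type $a$ for $t_1\to 0$ with $t_2$
fixed and general, and Hodge type $a'$ for $t_1=t_2\to 0$.}

\ms
The proof that (ii) implies (i) applies to any nilpotent cone. So (i)
holds for every polarized relation.

The Hodge type of an $n$-dimensional stable variety $X_0$ (in the sense
of [9]) is defined in the same way from the mixed Hodge structure on
$H^n(X_0)$. Theorem~1 implies

\ms\nin
{\bf Corollary~2.} {\it Assume $d\ge n+3$. Then every vector satisfying
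$(0.1)$ is the Hodge type of a stable variety which is a limit of smooth
hypersurfaces of degree $d$ in $\P^{n+1}$.}

\ms
The stratification of moduli spaces of stable surfaces by Hodge type
was proposed by Green, Griffiths, Laza and Robles, see [4]. The
realization problem has been studied mainly for small $p_g$. For quartic
surfaces it is classical that the three types occur [14]. Coughlan,
Franciosi, Pardini and Rollenske [4] realized all the predicted
degenerations for I-surfaces, where $p_g=2$. See [1] for octic double
planes, where $p_g=3$. We do not know of an earlier solution for
hypersurfaces of arbitrary degree. Note that for $n\ge 3$ Theorem~1
concerns only the edge of the diamond. We make no assertion about the
inner Hodge numbers.

Let $\Delta$ be the Newton simplex of a general form of degree $d$ in
$n+2$ variables. It has $p_g$ interior lattice points. A regular
subdivision of $\Delta$ defines a degeneration to a union of toric
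hypersurfaces [6], [17], and the limit Hodge numbers of such
degenerations were calculated by Katz and Stapledon [7]. By the part of
their result which is recalled in (1.3), Theorem~1 is reduced to

\ms\nin
{\bf Theorem~3.} {\it For any $a$ satisfying $(0.1)$ there is a regular
lattice subdivision of $\Delta$ such that, for each $j\in[0,n]$, exactly
$a_j$ interior lattice points of $\Delta$ lie in the relative interiors
of cells of dimension $j+1$.}

\ms
The difficulty is that a wall of a subdivision usually contains many
lattice points, so that their number cannot be changed by one at a time.
We slice $\Delta$ by the weight $\sum_i i\,m_i$ and then by further
linear forms. The interior lattice points of the slices are partitions
of integers, and an inequality for these partitions shows that there are
enough small slices to obtain any prescribed numbers exactly.

\ms
Section~1 contains the facts from Hodge theory that we need. We
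construct the subdivisions in Section~2, and count the lattice points in
Section~3. The theorems and their corollaries are proved in Section~4.

\section{Preliminaries}

\nin
{\bf 1.1.~Du Bois fibers.}
We use the following two results.

(a) Any union of log canonical centers of a log canonical pair, with its
reduced structure, is Du Bois. Semi-log canonical varieties are also
Du Bois. See [10].

(b) Let $X$ be flat and projective over a smooth pointed curve, and
smooth over the complement of the marked point $0$. Assume the fiber
$X_0$ is reduced and Du Bois. Then the specialization morphisms
$H^i(X_0)\to H^i(X_{\infty})$ induce isomorphisms on $\Gr_F^0\Gr^W_j$
for all $i,j$. See [16] and also [11]. The total space $X$ may be
singular here.

For a complex algebraic variety $Z$, put
$$e^{j}(Z)=\sum_i(-1)^i\dim\Gr_F^0\Gr^W_jH_c^i(Z,\C).$$
This is additive for decompositions into locally closed subvarieties.
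For a degeneration of hypersurfaces, $\Gr_F^0H^i(X_{\infty})$ vanishes
unless $i=0$ or $n$. So we have in the situation of (b)
$$e^j(X_0)=(-1)^na_j\qquad(j\ge 1).\leqno(1.1.1)$$

\ms\nin
{\bf 1.2.~Regular subdivisions.}
Let $e_0,\dots,e_{n+1}$ be the standard basis of $\R^{n+2}$, and
$m_0,\dots,m_{n+1}$ the coordinates. Put
$$E=\{m\in\R^{n+2}\mid\textstyle\sum_im_i=d\},\qquad
\Delta=E\cap\R_{\ge 0}^{n+2},$$
$$A=\Delta\cap\Z^{n+2},\qquad B=\Delta\cap\Z_{>0}^{n+2}.$$
We have $|B|=p_g$. A function $h:A\to\N$ defines a regular subdivision
of $\Delta$, see [6]. Its cells are the convex hulls of the non-empty
sets $\{m\in A\mid h(m)=\ell(m)\}$, where $\ell$ is an affine function
on $E$ with $\ell\le h$ on $A$. Each point of $\Delta$ lies in the
relative interior of a unique cell, which is called its {\it carrier}.
We associate to $h$ the family
$$X_t=\Bigl\{\,\sum_{m\in A}c_m\,t^{h(m)}x^m=0\,\Bigr\}\subset\P^{n+1}.
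\leqno(1.2.1)$$

The next proposition follows from the formulas in [7]. We include a
short proof.

\ms\nin
{\bf Proposition~1.3.} {\it For $(c_m)$ in a non-empty Zariski-open
subset of $\C^A$, the hypersurface $X_t$ is smooth for $0<|t|\ll 1$, and
for each $j\ge 1$ the number $a_j$ is equal to the number of points of
$B$ whose carrier has dimension $j+1$.}

\ms\nin
{\it Proof.}
For general $(c_m)$ the fiber $X_1$ is smooth. So the discriminant of
(1.2.1) is a nonzero polynomial in $t$, and the first assertion follows.

Let $\check h$ be the greatest convex function on $\Delta$ with
$\check h\le h$ on $A$. A base change replaces $h$ by a multiple. So we
may assume that on each maximal cell $\check h$ is the restriction of an
affine function taking integral values on $E\cap\Z^{n+2}$. The
polyhedron $\{(m,z)\in\Delta\times\R\mid z\ge\check h(m)\}$ then defines
a normal toric variety $P$, projective over $\C$, which is
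$\P^{n+1}\times\C^*$ over $\C^*$. Its fiber $P_0$ is reduced, and is the
disjoint union of orbits $O_{\sigma}$ indexed by the cells $\sigma$,
with $\dim O_{\sigma}=\dim\sigma$.

The monomials $t^{h(m)}x^m$ are sections of the corresponding line
bundle. They have no common zero, since every vertex of the polyhedron
is of the form $(m,h(m))$. Thus (1.2.1) defines a general member $X$ of
a base point free linear system. By Bertini's theorem $X$ meets all the
orbits transversally, and $(P,\partial P+X)$ is log canonical, where
$\partial P$ is the toric boundary. The fiber $X_0=X\cap P_0$ is
Cohen-Macaulay and generically reduced, hence reduced. Its components
are log canonical centers, since $P$ is smooth and $X,P_0$ cross
normally at their generic points. So $X_0$ is Du Bois, and (1.1.1)
applies.

For each cell $\sigma$, the intersection $Z_{\sigma}=X\cap O_{\sigma}$
is a nondegenerate hypersurface with Newton polytope $\sigma$. Let
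$l^*(\tau)$ be the number of lattice points in the relative interior of
a polytope $\tau$. By Danilov and Khovanskii ([5], \S5) we have
$$e^j(Z_{\sigma})=(-1)^{\dim\sigma-1}
\sum_{\tau\subset\sigma,\ \dim\tau=j+1}l^*(\tau)\qquad(j\ge 1),$$
where $\tau$ runs over the faces of $\sigma$. Summing over $\sigma$, we
get
$$(-1)^na_j=-\sum_{\dim\tau=j+1}l^*(\tau)
\sum_{\sigma\supset\tau}(-1)^{\dim\sigma}.$$
The inner sum is the compactly supported Euler characteristic of the
tangent cone of $\Delta$ at a relative interior point of $\tau$. This
cone is isomorphic to $\R^{n+1-i}\times[0,\infty)^i$, where $i=0$ if and
only if $\tau\not\subset\partial\Delta$. Hence the inner sum is
$(-1)^{n+1}$ if $\tau\not\subset\partial\Delta$, and is $0$ otherwise.
This proves the proposition.

\section{Lexicographic subdivisions}

\nin
{\bf 2.1.~Coordinates.}
Define linear forms $\ph_1,\dots,\ph_{n+1}$ on $\R^{n+2}$ by
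$$\aligned
\ph_1&=\textstyle\sum_{i=0}^{n+1}i\,m_i,&\qquad
\ph_k&=m_{k-2}\quad(2\le k\le n-1),\\
\ph_n&=m_{n-2}+m_{n-1},&\qquad\ph_{n+1}&=m_{n+1}.\endaligned$$
Consider the vectors
$$\aligned
v_1^{\pm}&=\pm(e_1-e_0),\\
v_k^{\pm}&=\pm(e_{k-2}-e_{k-1}-e_n+e_{n+1})\qquad(2\le k\le n-1),\\
v_n^+&=-e_{n-2}+2e_{n-1}-e_n,\qquad v_n^-=-e_{n-1}+2e_n-e_{n+1},\\
v_{n+1}^{\pm}&=\pm(e_{n-2}-e_{n-1}-e_n+e_{n+1}).\endaligned$$
The entries of each of them are at least $-1$ and have sum zero. For
$b\in B$ and $k\in[1,n+1]$ we therefore have
$$b+v_k^{\pm}\in A,\qquad\ph_i(v_k^{\pm})=0\ \ (i<k),\qquad
\ph_k(v_k^{\pm})=\pm1.\leqno(2.1.1)$$
In particular the $\ph_k$ are affine coordinates on $E$.

We order $A$ lexicographically by $(\ph_1,\dots,\ph_{n+1})$. For
$k\in[0,n+1]$, write $m\sim_km'$ if $\ph_i(m)=\ph_i(m')$ for all
$i\le k$. The classes of $\sim_k$ are intervals for this order. For
$b\in B$ put
$$B_k(b)=\{b'\in B\mid b'\sim_kb\},$$
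so that $B_1(b)\supset\cdots\supset B_{n+1}(b)=\{b\}$. Put also
$$\lambda_k=\textstyle\sum_{i=1}^k(d+1)^{k-i}\ph_i.$$
On $A$ the $\ph_i$ take integral values, and $0\le\ph_i\le d$ for
$i\ge 2$. Hence, for $m,m'\in A$,
$$m\le m'\Rightarrow\lambda_k(m)\le\lambda_k(m'),\qquad
\lambda_k(m)=\lambda_k(m')\iff m\sim_km'.\leqno(2.1.2)$$

\ms\nin
{\bf 2.2.~Admissible functions.}
We say that a function $\delta:B\to\{0,\dots,n\}$ is {\it admissible} if
for any $k\in[1,n]$ and $b,b'\in B$
$$b\sim_kb'\ \text{ and }\ \delta(b')\ge k\quad\Longrightarrow\quad
\delta(b)\ge k.\leqno(2.2.1)$$
For instance, any function of $\ph_1$ with values in $\{0,\dots,n\}$ is
admissible. Let $G(\delta)$ be the set of the affine functions
$$\lambda_i-\lambda_i(b')\qquad(b'\in B,\ 1\le i\le\delta(b')).$$
A {\it height for} $\delta$ is a function on $A$ of the form
$$h=\textstyle\sum_{g\in G(\delta)}\gamma_g\,|g|\qquad\text{with}\quad
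\gamma_g\in\Z_{>0}.$$

\ms\nin
{\bf Proposition~2.3.} {\it Let $h$ be a height for an admissible
function $\delta$. In the subdivision defined by $h$, the carrier of any
$b\in B$ has dimension $n+1-\delta(b)$.}

\ms\nin
{\it Proof.}
Fix $b$ and put $k=\delta(b)$. Let $\varepsilon_g\in\{0,\pm1\}$ be the
sign of $g(b)$. The affine function $\ell=\sum_g\gamma_g\varepsilon_gg$
satisfies $\ell\le h$ on $A$, with equality exactly on
$$A'=\{m\in A\mid|g(m)|=\varepsilon_gg(m)\ \text{for all}\
g\in G(\delta)\}.$$
So the convex hull $\sigma$ of $A'$ is a cell containing $b$. It is
contained in
$$E'=\{m\in E\mid\ph_i(m)=\ph_i(b)\ \text{for}\ i\le k\}.$$
This is trivial for $k=0$. For $k\ge 1$ it follows from (2.1.2), since
$g=\lambda_k-\lambda_k(b)$ belongs to $G(\delta)$ and has
$\varepsilon_g=0$. As $\dim E'=n+1-k$, it remains to prove that $\sigma$
is a neighborhood of $b$ in $E'$.

Take $j\in[k+1,n+1]$. Let $p_j^+$ be the smallest element $p\in A$ such
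that $p>b$ and $p\not\sim_jb$. It exists, and $b<p_j^+\le b+v_j^+$, by
(2.1.1). Since the classes of $\sim_{j-1}$ are intervals, we get
$$p_j^+\sim_{j-1}b,\qquad\ph_j(p_j^+)>\ph_j(b).$$
We claim that $p_j^+\in A'$. Take $g=\lambda_i-\lambda_i(b')$ with
$1\le i\le\delta(b')$. If $i<j$, then $g(p_j^+)=g(b)$, and the condition
for $g$ holds. Assume $i\ge j$. Then $\delta(b')\ge j>\delta(b)$, and
(2.2.1) gives $b'\not\sim_jb$. In particular $g(b)\ne 0$. If $b'<b$,
then $g(p_j^+)\ge g(b)>0$ by (2.1.2). If $b'>b$, then $g(b)<0$, and the
minimality of $p_j^+$ gives $p_j^+\le b'$, so that $g(p_j^+)\le 0$. This
proves the claim. Reversing the order, we get in the same way
$p_j^-\in A'$ with
$$p_j^-\sim_{j-1}b,\qquad\ph_j(p_j^-)<\ph_j(b).$$

Any nonzero affine function on $E'$ vanishing at $b$ can be written as
$\sum_{j>k}\alpha_j(\ph_j-\ph_j(b))$. If $j$ is the largest index with
$\alpha_j\ne 0$, then this function takes nonzero values of opposite
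signs at $p_j^+$ and $p_j^-$. Thus $\sigma$ is not contained in any
closed half-space of $E'$ having $b$ on its boundary. So $b$ is an
interior point of $\sigma$ in $E'$.

\section{Existence of admissible functions}

\nin
In this section we identify $B$, by subtracting $(1,\dots,1)$, with
$$\{y\in\N^{n+2}\mid\textstyle\sum_iy_i=s\},\qquad s=d-n-2.$$
This changes each $\ph_k$ by a constant, and preserves the order and the
relations $\sim_k$. One may view $y$ as a partition of the integer
$\ph_1(y)$ having $y_i$ parts equal to $i$.

\ms\nin
{\bf Lemma~3.1.} {\it For any $b\in B$ we have}
$$\sum_{k=1}^{n+1}\bigl(|B_k(b)|-1\bigr)\le\#\{y\in B\mid y<b\}.$$

\ms\nin
{\it Proof.}
We may assume $s\ge 1$. The term for $k=n+1$ is zero. For each
$k\in[1,n]$ we will define an injection $\iota_k$ from $B_k(b)$, with at
most one element removed, into $\{y<b\}$, in such a way that the images
are disjoint.

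Assume first $k\le n-1$. For $y\in B$, let $r(y)$ be the largest index
$r$ with $y_r>0$. On $B_k(b)$ the coordinates $y_0,\dots,y_{k-2}$ are
constant. If $y\in B_k(b)$ and $r(y)\le k$, then $y_{k-1},y_k$ are
determined by $\sum_iy_i$ and $\ph_1(y)$. So there is at most one such
$y$, and we remove it. For the other elements put
$$\iota_k(y)=\begin{cases}
y&\text{if }\ph_{k+1}(y)<\ph_{k+1}(b),\\
y-e_{r(y)}+e_{k-1}&\text{if }\ph_{k+1}(y)\ge\ph_{k+1}(b).\end{cases}$$
In the first case $\iota_k(y)<b$ and $\ph_1(\iota_k(y))=\ph_1(b)$. In
the second case
$$\ph_1(b)-\ph_1(\iota_k(y))=r(y)-k+1>0.$$
Hence again $\iota_k(y)<b$, and $\iota_k(y)$ determines $r(y)$ and then
$y$. So $\iota_k$ is injective. Since $r(y)\ge k+1$, the operation in
the second case preserves $\ph_2,\dots,\ph_k$ and increases $\ph_{k+1}$
by one. (This includes $k=n-1$, where $\ph_{k+1}=y_{k-1}+y_k$.)
Therefore every point $z$ of the image of $\iota_k$ satisfies
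$$\ph_i(z)=\ph_i(b)\ \ (2\le i\le k),\qquad
\ph_{k+1}(z)\ne\ph_{k+1}(b).\leqno(3.1.1)$$

The set $B_n(b)$ lies on a line on which $y_{n+1}$ is a coordinate.
Remove the point with $y_{n+1}=0$ if there is one, and put
$\iota_n(y)=y-e_{n+1}+e_n$. This map is injective and decreases $\ph_1$.
Every point $z$ of its image satisfies
$$\ph_i(z)=\ph_i(b)\ \ (2\le i\le n).\leqno(3.1.2)$$
The images of the $\iota_k$ are disjoint by (3.1.1--2), and the lemma
follows.

\ms
The next argument is a version for nested partitions of the greedy
algorithm for complete sequences of integers, cf.\ [2].

\ms\nin
{\bf Proposition~3.2.} {\it For any $q_0,\dots,q_n\in\N$ with sum $|B|$,
there is an admissible function $\delta$ such that
$|\delta^{-1}(k)|=q_k$ for all $k$.}

\ms\nin
{\it Proof.}
We define $\delta$ in steps, starting from the largest element of $B$.
Before each step, the set where $\delta$ is not yet defined will be of
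the form $\{y\le b\}$. The value $k$ will remain to be assigned to
$q'_k\ge 0$ points, where $\sum_kq'_k=\#\{y\le b\}$. At the beginning
$q'_k=q_k$.

There is $i\in[1,n+1]$ such that
$$|B_i(b)|\le q'_{i-1}.\leqno(3.2.1)$$
For otherwise $\sum_kq'_k\le\sum_i(|B_i(b)|-1)<\#\{y\le b\}$ by
Lemma~(3.1). Take the smallest such $i$.

We show that $\delta$ is not yet defined at any point of $B_i(b)$.
Suppose $B_i(b)$ meets a set $B_{i'}(b')$ chosen at an earlier step. The
latter set does not contain $b$. Hence $i'>i$ and $B_i(b')=B_i(b)$. By
the minimality of $i'$, the inequality (3.2.1) failed for $B_i(b')$ at
that step. It must still fail, since $q'_{i-1}$ never increases. This is
a contradiction.

Now put $\delta=i-1$ on $B_i(b)$, and subtract $|B_i(b)|$ from
$q'_{i-1}$. The set $B_i(b)$ is an interval of $B$ with largest element
$b$. So the remaining set is empty or has again the required form, and
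we can continue until $B$ is exhausted. At the end all the $q'_k$
vanish.

By construction $\delta$ is constant on $B_{\delta(y)+1}(y)$ for any
$y\in B$. If $\delta(y)<k$ and $y'\sim_ky$, then $y'$ belongs to this
set, and $\delta(y')=\delta(y)<k$. So (2.2.1) holds.

\ms
For the rest of this section assume $n=2$, and put
$$L_c=\{y\in B\mid y_1+2y_2+3y_3=c\}\qquad(0\le c\le 3s).$$
Reversing the order of the coordinates, we see that $|L_c|=|L_{3s-c}|$.

\ms\nin
{\bf Lemma~3.3.} {\it We have $2(|L_c|-1)\le\sum_{c'<c}|L_{c'}|$.}

\ms\nin
{\it Proof.}
At most one $y\in L_c$ has $y_2=y_3=0$. To each of the others we
associate two points:
$$\begin{array}{lll}
y-e_3+e_2\in L_{c-1},&y-e_3+e_0\in L_{c-3}&\text{if }y_3>0,\\
y-e_2+e_1\in L_{c-1},&y-e_2+e_0\in L_{c-2}&\text{if }y_3=0,\ y_2=1,\\
y-2e_2+2e_0\in L_{c-4},&y-e_2+e_0\in L_{c-2}&\text{if }y_3=0,\ y_2\ge 2.
\end{array}$$
Each of $L_{c-2},L_{c-3},L_{c-4}$ is reached by a single translation.
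The points $z\in L_{c-1}$ in the first row have $z_2>0$, and those in
the second row have $z_2=0$. So all these points are distinct.

\ms\nin
{\bf Proposition~3.4.} {\it For any $q_1,\dots,q_5\in\N$ with sum $|B|$,
there is a partition of $B$ into five (possibly empty) subsets of
cardinalities $q_1,\dots,q_5$, each of which is a union of sets $L_c$.}

\ms\nin
{\it Proof.}
Take five boxes of capacities $q_i$. We put the $L_c$ into them one
after another, in an order for which $|c-3s/2|$ does not decrease.
Suppose $L_c$ is the next set, and put $c_0=\min(c,3s-c)$. The sets
$L_{c'}$ with $c'<c_0$ or $c'>3s-c_0$ have not yet been placed. By the
symmetry and Lemma~(3.3), the total remaining capacity is thus at least
$$|L_c|+4(|L_c|-1)>5(|L_c|-1).$$
So one of the boxes has room for $L_c$. At the end all the boxes are
full.

\section{Proof of Theorems 1--3 and Corollaries 1--2}

\nin
{\bf 4.1.~Proof of Theorems~1 and 3.}
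By Proposition~(3.2) there is an admissible $\delta$ with
$|\delta^{-1}(n-j)|=a_j$ for all $j$. Let $h$ be a height for $\delta$.
By Proposition~(2.3), exactly $a_j$ points of $B$ have a carrier of
dimension $j+1$. This proves Theorem~3. By Proposition~(1.3), the family
(1.2.1) with general coefficients has $h^{0,j}=a_j$ for $j\ge 1$. The
equality for $j=0$ then follows from (0.1), and Theorem~1 is proved.

\ms\nin
{\bf 4.2.~Proof of Corollaries~1 and 2.}
For any limit mixed Hodge structure of a polarizable variation of weight
two with the given Hodge numbers, complex conjugation and the
isomorphisms $N^k:\Gr^W_{2+k}\to\Gr^W_{2-k}(-k)$ give
$$h^{0,0}=h^{2,2}=a_0,\quad h^{0,1}=h^{1,0}=h^{1,2}=h^{2,1}=a_1,\quad
h^{0,2}=h^{2,0}=a_2.$$
The remaining number $h^{1,1}$ is determined by the rank. So the diamond
is determined by $a$. Moreover $N$ has $a_0$ Jordan blocks of size $3$
and $2a_1$ of size $2$. Thus Corollary~1 follows from Theorem~1. We also
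get
$${\rm rank}\,N^2=a_0,\qquad{\rm rank}\,N=2(p_g-a_2).\leqno(4.2.1)$$

If $d\ge n+3$, the smooth fibers in Theorem~1 have ample canonical
bundle. By stable reduction ([9], Ch.~2), after a finite base change the
family can be completed by a stable variety $X_0$. This is semi-log
canonical, and Corollary~2 follows from (1.1)(a) and (b).

\ms\nin
{\bf 4.3.~Proof of Theorem~2.}
Assume (ii). Let $N_1,N_2$ be the logarithms of the unipotent parts of
the two monodromies. By [3] the monodromy filtration of
$N_1+\varepsilon N_2$, and hence its Jordan type, is independent of
$\varepsilon>0$. Letting $\varepsilon\to 0$, we get
${\rm rank}\,N_1^k\le{\rm rank}\,(N_1+N_2)^k$. So (i) follows from
(4.2.1).

Assume (i). Consider the non-decreasing sequence of length $p_g$ in
which $2-j$ appears $a_j$ times $(j=0,1,2)$, and the corresponding
sequence for $a'$. By (i), each term of the first is at most the
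corresponding term of the second. Each sequence jumps at most twice, and
so the pairs of corresponding terms take at most five values. Apply
Proposition~(3.4) to the multiplicities of these values. We get
functions $\delta\le\delta'$ on $B$ which depend only on $\ph_1$ and
satisfy
$$|\delta^{-1}(2-j)|=a_j,\qquad|\delta'^{-1}(2-j)|=a'_j.$$
They are admissible, and $G(\delta)\subset G(\delta')$. Let $h,h'$ be
heights for $\delta,\delta'$. Then $eh+h'$ is a height for $\delta'$ for
any $e\in\N$.

Let $D(u_1,u_2)$ be the discriminant of
$\sum_mc_mu_1^{h(m)}u_2^{h'(m)}x^m$. Its degree in $u_2$ is bounded by
an integer $e$ independent of $(c_m)$. Choose $(c_m)$ so that $D\ne 0$
and Proposition~(1.3) applies both to $h$ and to $(e+1)h+h'$. Consider
the family
$$\sum_{m\in A}c_m\,t_1^{h(m)}\,t_2^{eh(m)+h'(m)}x^m=0.\leqno(4.3.1)$$
Its discriminant is $D(t_1t_2^e,t_2)$. Let $u_1^iu_2^j$ be the monomial
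of $D$ with $(i,j)$ lexicographically smallest. Since $j\le e$, the
discriminant is the product of $t_1^it_2^{ei+j}$ and a polynomial with
nonzero constant term. So (4.3.1) is smooth over $S^*\times S^*$ if the
disc is small.

The restriction of (4.3.1) to $t_1=t_2$ is the family (1.2.1) for
$(e+1)h+h'$. It has Hodge type $a'$ by Propositions~(1.3) and (2.3). For
fixed $t_2$ we get the family (1.2.1) for $h$, with coefficients
$c_mt_2^{eh(m)+h'(m)}$. These lie in the open set of Proposition~(1.3)
for $t_2=1$, hence for all but finitely many $t_2$. The Hodge type is
then $a$, and (ii) follows.

\ms\nin
{\bf Remarks~4.4.}
(i) The exponents in (1.2.1) are explicit. For example, let $n=2$,
$d=6$ and $a=(1,4,5)$. Here $\ph_1=m_1+2m_2+3m_3$ takes the values
$6,\dots,12$ on the interior lattice points, with multiplicities
$1,1,2,2,2,1,1$. The algorithm in (3.2) gives $\delta=2,0,1,1,0,0,0$ on
these seven sets. So we may take
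$$h=|\ph_1-6|+|\ph_1-8|+|\ph_1-9|+|7\ph_1+m_0+m_1-46|.$$

\ms
(ii) In any dimension $a_0$ is the rank of $N^n$. By Theorem~1, every
integer between $0$ and $p_g$ is therefore the number of Jordan blocks
of size $n+1$ for some degeneration of hypersurfaces of degree $d$.

\ms
(iii) Theorem~2 realizes each polarized relation by its own family. It
does not assert that a longer chain of relations can be realized by a
single family with more parameters.

\end{document}
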